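# A short proof that outerplanar graphs have drawings of near-linear area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frati, Patrignani and Roselli proved that every $n$-vertex outerplanar graph has an outerplanar straight-line grid drawing of area $O(n\,2^{\sqrt{2\log_2 n}}\sqrt{\log n})$. We give a short, self-contained proof with explicit constants. It draws the graph directly, and its main step is a single construction.

## 1. Introduction

A straight-line grid drawing is *outerplanar* if it has no crossings and every vertex lies on the outer face. Its area is the number of columns it spans times the number of rows.

For $n$-vertex outerplanar graphs of maximum degree $d$, Garg and Rusu [7] obtained area $O(dn^{1.48})$, and Frati [5] obtained $O(dn\log n)$. Di Battista and Frati [4] obtained $O(n^{1.48})$ regardless of the degree. If edges may bend, area $O(n\log n)$ suffices (Biedl [2]). To my knowledge, the best general straight-line bound is that of Frati, Patrignani and Roselli [6, Theorem 3]. We prove it in the following form.

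**Theorem.** Let $n\ge3$ and $k=\lceil\sqrt{2\log_2 n}\,\rceil$. Every $n$-vertex outerplanar graph has an outerplanar straight-line grid drawing with at most $n$ columns and at most $5k2^k+1$ rows. Its area is therefore $O(n\,2^{\sqrt{2\log_2 n}}\sqrt{\log n})$.

**What is new.** The contribution is the proof. The proof in [6] first reduces the problem to "star-shaped" drawings of the dual tree, using [4]. It then builds two kinds of tree drawing by four mutually recursive constructions. These are chosen by counting the turns of a path, and have further subcases. We make three simplifications.

- We draw the polygon itself, so star-shaped drawings and the reduction are not needed.
- A halving argument (Lemma 4) derives the second kind of drawing from the first. The main induction then concerns only one kind.
- One construction (Proposition 5) replaces the four. Two vertical edges cut it into three parts that are checked separately.

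**Credit.** The size-threshold decomposition and the form of the recurrence are due to Chan [3]. Our flat and steep drawings are counterparts of the flat and bell-like drawings of [6]. The idea of leading a heavy path along the middle of the drawing and then to its border also comes from [6]. Bekos et al. [1] gave a direct construction of area $O(n^{1.5})$ with convex inner faces. It uses the layering of Lemma 2 and two-row drawings of strips. No result of these papers is assumed below.

## 2. Definitions

By adding edges, we may assume that the graph $G$ is a triangulated polygon. A *drawing* of $G$, or of a part of it, sends the vertices to grid points so that the affine extension to the edges and triangles is injective. A drawing of $G$ is thus a simple polygon with its diagonals inside, and so it is outerplanar.

**Pieces.** Fix a boundary edge of $G$, the *base*. The *piece* $G_e$ of an edge $e$ is the polygon that $e$ cuts off on the side away from the base. The piece of the base is $G$, and the piece of any other boundary edge is that edge alone. The vertices of $G_e$ other than the ends of $e$ are its *inner* vertices. Their number is the *size* $|e|$, which is also the number of triangles of $G_e$.

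If $|xy|>0$, then $G_{xy}$ has a unique triangle $xyz$. We call $z$ the *apex* of $xy$, and we call $xy$ the *parent* of its *children* $xz$ and $yz$. We have $|xy|=1+|xz|+|yz|$, and every edge at $z$ lies in $G_{xz}$ or $G_{yz}$. Each inner vertex of a piece is the apex of an edge of that piece.

**Ladders.** A *ladder* is a triangulated polygon whose vertices lie on two disjoint boundary paths, its *rails*, such that all other edges join one rail to the other. One rail may be a single vertex. Direct both rails from the same end of the ladder. Placing them from left to right on two different rows, with any spacing, gives a drawing.

If $|e|>0$, the triangles of $G_e$ that contain an end of $e$ form a ladder with $e$ as one rail. The other rail is the *rim* of $e$. The rest of $G_e$ consists of the pieces of the rim edges.

**Flat and steep edges.** A *box* is the rectangle spanned by a range of columns and a range of rows. Let $B$ be a box on rows $1,\dots,h$.

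- An edge $e$ is in *flat position* if both ends lie in row $0$. Its *territory* is $B\cup\operatorname{conv}(e\cup B^-)$, where $B^-$ is the bottom side of $B$.
- An edge $e$ is in *steep position* if its ends lie in rows $0$ and $h+1$, both strictly left of $B$ or both strictly right of $B$. Its *territory* is $\operatorname{conv}(e\cup B)$.

Call $e$ **$h$-flat** if, for every such box $B$ with $|e|$ columns, every placement of $e$ in flat position extends to a drawing of $G_e$ inside the territory, with all inner vertices in $B$. Define **$h$-steep** in the same way, using steep position.

If $|e|=0$, the box is empty, the territory is $e$, and both properties hold for all $h\ge0$. An $h$-flat edge is also $(h+1)$-flat. We freely translate and reflect all configurations.

## 3. Four small lemmas

A *shelf* is a path placed from left to right, with a box for each edge, as follows.

- Its vertices $p_1,\dots,p_m$ lie in row $0$. It may also have a first vertex $p_0$, a last vertex $p_{m+1}$, or both, in higher rows.
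- The boxes start at row $1$ and occupy disjoint ranges of columns, in the order of the path. The box of a slanted edge takes the rows strictly between its ends.
- If $p_0$ is present, all boxes are strictly right of $p_1$. If $p_{m+1}$ is present, all boxes are strictly left of $p_m$.

Thus horizontal edges are in flat position and slanted edges are in steep position. The *front* of the shelf is the open convex region above row $0$ and above the lines through its slanted edges.

**Lemma 1.** The territories of the edges of a shelf meet only at common ends of edges. Apart from the path itself, they lie in the front.

*Proof.* On and above row $1$, vertical lines separate the territories, in path order. On row $0$ the territories appear in the same order and share only ends of edges. Between these two rows, each territory is the convex hull of its two cross-sections, so they are disjoint there too. The second claim holds because the boxes lie in the front and the path lies in its closure. ∎

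So if the edges of a shelf are flat or steep as required, their pieces can be added to any drawing that contains the path and avoids the front.

For this, **one column per vertex suffices**, counting the inner vertices of the pieces. Put the box of each horizontal edge between its ends, the box of $p_0p_1$ just after $p_1$, and the box of $p_mp_{m+1}$ just before $p_m$.

**Lemma 2.** If every rim edge of $e$ is $h$-flat, then $e$ is $(h+1)$-flat. One rim edge $f$ may be exempted, provided $G_f$ has some drawing in at most $|f|+2$ columns with $f$ in row $0$ and the inner vertices in rows $1,\dots,h$.

*Proof.* Make the rim a shelf on the bottom row of the given box, running in the same direction as $e$. Together with its pieces, it fits in $|e|$ columns and $h+1$ rows. The ladder between $e$ and the rim lies in the lower part of the territory of $e$ and avoids the front.

For an exempted edge $f$, widen its box to include the two columns reserved for its ends. Put the given drawing in these $|f|+2$ columns, mirrored if necessary. The rim is still a shelf. The ends of $f$ now lie under its box, so the territory of $f$ is convex and contains the given drawing. ∎

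If $|xz|>0$, the neighbours of $z$ in $G_{xz}$ form a path $xq_1\dots q_m$, the *fan* of $z$. Here $q_1$ is the apex of $xz$. The piece $G_{xz}$ consists of the triangles at $z$ and the pieces of the fan edges.

**Lemma 3.** Suppose that $xq_1$ is $r$-steep and every $q_iq_{i+1}$ is $h$-flat, where $r\le h$. Place $z$ in row $0$ and $x$ in row $r+2$. Then $G_{xz}$ can be drawn with its inner vertices in rows $1,\dots,h+1$ and in any $|xz|$ consecutive columns strictly right of $x$ and $z$.

*Proof.* Make the fan a shelf, using the given columns, with $q_1,\dots,q_m$ in row $1$. The triangles $zq_iq_{i+1}$ form a ladder between rows $0$ and $1$, which avoids the front. The line $zq_1$ separates this ladder from the triangle $zxq_1$. That triangle also avoids the front, because $z$ lies strictly below the line $xq_1$. ∎

**Lemma 4.** If all edges of size less than $2^s$ are $h$-flat, then they are all $r$-steep for every $r\ge h+s$.

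*Proof.* Use induction on $s$; edges of size $0$ are trivial. Let $0<|e|<2^s$. Name the ends of $e$ as $x,z$ so that the child $xq_1$ is no larger than the child $zq_1$. Then $|xq_1|<2^{s-1}$, so $xq_1$ is $(r-1)$-steep. The other edges of the fan of $z$ are $(r-1)$-flat, since $r-1\ge h$. Reflect so that $z$ is in row $0$ and the box is on the right, and apply Lemma 3. ∎

## 4. The main step

Let $\varphi(N)$ be the least $h\ge0$ such that every edge of size less than $N$ is $h$-flat. It is finite by Lemma 2, and $\varphi(1)=0$.

**Proposition 5.** Let $N\ge1$, let $A$ be a power of two, and put $c=\varphi(A)+\log_2A$. Then
$$\varphi(N+A)\le H+4,\qquad\text{where } H=\max\{\varphi(N),\,2c+2\}.$$

*Proof.* Call an edge *small* if its size is less than $A$, and *big* if its size is at least $N$. By Lemma 4, small edges are both $r$-flat and $r$-steep for all $r\ge c$. Edges that are not big are $H$-flat.

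Let $|e_0|<N+A$. We must show that $e_0$ is $(H+4)$-flat. Four applications of Lemma 2 prove this, unless there are edges $e_1,e_2,e_3,e_4$ with each $e_i$ on the rim of $e_{i-1}$ and with $e_4$ big. So fix such edges, and let $g$ be a big edge of $G_{e_4}$ of least size. Counting triangles gives:

> $(*)$ An edge of $G_{e_0}$ whose piece shares no triangle with $G_g$ is small.

In particular, all rim edges of $e_0$ except $e_1$ are small. By Lemma 2, it now suffices to **draw $G_{e_1}$ in at most $|e_1|+2$ columns, with $e_1$ in row $0$ and the inner vertices in rows $1,\dots,H+2$.**

**Two cuts.** Write $e_1=ab$ and $e_2=uv$ so that $buv$ is a triangle and $u$ precedes $v$ on the rim, when the rim is directed from the side of $a$ to the side of $b$. Then $v$ is the apex of $bu$. The first cut is $bu$.

Let $z$ be the common end of $g$ and its parent. It is a vertex of $G_{e_4}$, hence an inner vertex of $G_{e_3}$, hence the apex of an edge $xy$ of $G_{e_3}$. In particular, $x$ and $y$ are inner vertices of $G_{uv}$. Name them so that the parent of $g$ lies in $G_{xz}$. The second cut is $xz$.

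The cuts divide $G_{ab}$ into three parts.

- The *left part* is a ladder with rails $ab$ and $R$, together with the pieces of the edges of $R$. Here $R$ is the rim of $ab$ up to $u$.
- For the *middle part*, descend from $uv$ to $xy$, from parent to child. Each step replaces one end of the current edge by its apex. The triangles crossed therefore form a ladder, with a rail $U$ starting at $u$ and a rail $V$ starting at $v$. One rail ends at $x$, the other at $y$, and each has at least one edge. The middle part consists of this ladder, the triangles $buv$ and $xyz$, and the pieces of $bv$, $yz$ and the rail edges.
- The *right part* is $G_{xz}$.

The right part contains $G_g$. So by $(*)$, the edges $bv$, $yz$ and all edges of $R$, $U$, $V$ are small.

**Placement.** Put $a$ and $b$ in row $0$, the rail $V$ in row $c+2$, and the rails $R$ and $U$ in row $c+3$. Put $z$ in row $1$ if $y\in V$, and in row $H+2$ if $y\in U$.

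Let $M$ be the number of vertices of the middle part other than $b,u,v,x,y,z$. Assign columns as follows, so that both cuts are vertical.

| vertex | $a$ | $b,\ u$ | $v$ | $y$ | $x,\ z$ |
|---|---|---|---|---|---|
| column | $-1$ | $0$ | $1$ | $M+2$ | $M+3$ |

```
row     [F]    [F]       [F]           [F]          [F]
c+3   o------o------u------------o-------------o------------x
       \            | '-.            ladder             .-' |\
c+2     \           |     v-------------o--------------y    | \
         \  ladder  |    /  [S]   [F]       [F]    [S]  \   |  \
          \         |   /                                \  |   \
           \        |  /                                  \ |    \ [S] [H]   [H]
2           \       | /                                    \|     q--------q-----q
1            \      |/                                      z
0             a-----b
```

*Schematic for $y\in V$. The boxes F and S hold the pieces of small edges in flat and steep position. The boxes H have $H$ rows. The ladder diagonals and the edges $zq_i$ are omitted.*

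**Left part.** Make $R$ an upward-facing shelf that ends at $u$, with boxes of $c$ rows. These reach row $2c+3\le H+1$. The ladder with rails $ab$ and $R$ lies below the front. All vertices except $b$ and $u$ are in negative columns.

**Middle part.** Take the path $U$ and the path $bV$ (that is, $b$ followed by $V$), and append $z$ to the one that ends at $y$. Make the first an upward-facing shelf and the second a downward-facing shelf. Columns $2,\dots,M+1$ suffice for their boxes and remaining vertices.

Horizontal edges get boxes of $c$ rows, namely rows $c+4,\dots,2c+3$ or rows $2,\dots,c+1$. Since $H\ge2c+2$, each of the slanted edges $bv$ and $yz$ has at least $c$ rows strictly between its ends. So both are steep as required.

The ladder fills the trapezoid with corners $u,v,x,y$. The triangles $buv$ and $xyz$ occupy disjoint ranges of columns, and the lines $uv$ and $xy$, respectively, separate them from the trapezoid. So the ladder and the two triangles form a drawing.

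The two fronts are disjoint and avoid the trapezoid, since one lies above row $c+3$ and the other below row $c+2$. Each of the two triangles is separated from one front by the line through its slanted shelf edge ($bv$ or $yz$), and from the other front by the row of that other shelf. So all the pieces can be added, by Lemma 1.

**Right part.** Let $xq_1\dots q_m$ be the fan of $z$ in $G_{xz}$. The edge $g$ is incident to $z$ and its parent lies in $G_{xz}$, so $g=zq_j$ for some $j\ge1$. The fan edges before $q_j$, including $xq_1$, are small by $(*)$. Those after $q_j$ lie in $G_g$, so they are not big, by the minimality of $g$. Hence Lemma 3 applies with $h=H$ and any $r$ with $c\le r\le H$.

If $z$ is in row $1$, then $x$ is in row $c+3$, and we apply it with $r=c$. If $z$ is in row $H+2$, then $x$ is in row $c+2$, and we apply it upside down with $r=H-c-2\ge c$. Either way, the inner vertices lie in rows $1,\dots,H+2$ and in the $|xz|$ columns after column $M+3$.

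**Assembly.** The vertical lines through the two cuts separate the three parts, and each line meets the drawings only in its cut. So the parts together form a drawing of $G_{ab}$. Its inner vertices lie in rows $1,\dots,H+2$, and we have allotted at most one column per vertex. ∎

## 5. Proof of the theorem

Fix $A$ and $c$ as in Proposition 5. We have $\varphi(A)\le c$, so induction on $t$, with $N=tA$, gives
$$\varphi(tA)\le 2c+4t=2\varphi(A)+2\log_2A+4t\qquad(t\ge1).$$

Let $A_k=2^{k(k+1)/2}$, so that $A_0=1$ and $A_k=2^kA_{k-1}$. Take $A=A_{k-1}$ and $t=2^k$. Since $k(k-1)\le2^k$,
$$\varphi(A_k)\le2\varphi(A_{k-1})+k(k-1)+4\cdot2^k\le2\varphi(A_{k-1})+5\cdot2^k.$$
As $\varphi(A_0)=0$, it follows that $\varphi(A_k)\le5k2^k$.

For $k=\lceil\sqrt{2\log_2n}\,\rceil$, the base has size $n-2<A_k$, so it is $5k2^k$-flat. Put its ends in row $0$, in columns $1$ and $n$, and use the box on columns $2,\dots,n-1$. This draws $G$ in $n$ columns and at most $5k2^k+1$ rows. Deleting the added edges keeps the drawing outerplanar. ∎
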